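\documentclass[12pt]{amsart}
\usepackage{amsmath, amsfonts, amssymb}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\de}{\partial}
\newcommand{\oD}{\overline{\mathbb D}}
\def\Re{{\sf Re}\,}
\def\Im{{\sf Im}\,}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Regular poles and $\beta$-points]{An elementary approach to regular poles and $\beta$-points of holomorphic semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bracci, Contreras and D\'iaz-Madrigal which identifies the regular poles of an infinitesimal generator in the unit disc with the $\beta$-points of its semigroup and of its K\"onigs function. The main step is the observation that every trajectory starting in a small triangle with vertex at a regular pole leaves the triangle quickly, and through its base. We also recover the quantitative forms of the theorem. Neither contact points nor boundary fixed points are needed.
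\end{abstract}

\maketitle

\section{Introduction}

By the work of E. Berkson and H. Porta \cite{BP}, every semigroup $(\phi_t)$ of holomorphic self-maps of the unit disc $\D$ is the flow of a holomorphic vector field $G$, its infinitesimal generator. If $G\not\equiv0$, the flow is linearized by a univalent map $h$, the K\"onigs function (see Section \ref{semig}). A recurring question in the theory is how a boundary singularity of $G$ shows up in $(\phi_t)$ and in $h$.

F. Bracci, M. D. Contreras and S. D\'iaz-Madrigal \cite{BCD} answered this question for the strongest singularities which can occur. They call $x\in\de\D$ a {\sl regular pole} of $G$ if
\[
\angle\liminf_{z\to x}|(z-x)G(z)|\in(0,+\infty),
\]
and a {\sl $\beta$-point} of a holomorphic map $f:\D\to\C$ if
\[
\angle\limsup_{z\to x}\frac{|f'(z)|}{|z-x|}<+\infty,
\]
where $\angle$ indicates non-tangential approach. The second name refers to the $\beta$-numbers of L. Carleson and N. Makarov \cite{CM}. The purpose of this note is to give a simple proof of their main result \cite[Theorem 1.1]{BCD}:

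\begin{theorem}\label{intro}
Let $(\phi_t)$ be a semigroup in $\D$ with generator $G\not\equiv0$ and K\"onigs function $h$. For $x\in\de\D$ the following conditions are equivalent:
\begin{enumerate}
\item $G$ has a regular pole at $x$,
\item $\phi_t$ has a $\beta$-point at $x$ for one, or equivalently for every, $t>0$,
\item $h$ has a $\beta$-point at $x$.
\end{enumerate}
\end{theorem}

The finer statements \cite[Theorems 4.1 and 4.3]{BCD} are obtained in full as well (see Theorems \ref{main} and \ref{main2}).

The difficult implication is from (1) to (2), where one has to show that $\phi_t(rx)$ stays away from $\de\D$ as $r\to1$. In \cite{BCD} this is done by contradiction. If it failed, $x$ would be a regular contact point of some $\phi_{t_0}$, and the points $\phi_{t_0/2^n}(x)$ would be infinitely many regular poles, each at least as strong as $x$, which is shown to be impossible. That argument uses the Julia-Wolff-Carath\'eodory theorem, a composition lemma for contact points, the theory of boundary fixed points of semigroups, and a lemma of C. Cowen and Ch. Pommerenke \cite{CP} on boundary points with a common image. Later, Bracci and P. Gumenyuk \cite[Theorem 1.1]{BG} extended the result to singularities of fractional order, by means of a theory of contact arcs built on the boundary behavior of $h$. Regular poles are also treated in the monograph \cite[Chapter 15]{book}. We have not been able to consult that chapter, so our comparison is with \cite{BCD} and \cite{BG}.

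Here we argue directly on the differential equation. Near a regular pole at $x=1$, the variable $w=1-z$ moves approximately according to $\dot w=A/w$ with $A>0$, so that $w^2$ drifts to the right with speed $2A$. This suggests following the function $\Re(1-z)^2$ along trajectories, and a few lines then give the required bound (Proposition \ref{key}). The argument is the same wherever the Denjoy-Wolff point lies. Apart from the basic facts on semigroups, the whole proof needs only the Schwarz lemma, Cauchy's estimate, Herglotz' formula and Lindel\"of's theorem for bounded functions.

The ingredients have the following origins. The use of a function which is positive in a sector, vanishes on its sides and grows along trajectories is the device of N. G. Chetaev's instability theorem (see, {\sl e.g.}, \cite[Theorem 4.3]{K}), applied here at a pole instead of an equilibrium. The equation $\dot w=A/w$ is the familiar Loewner equation of a straight slit. Lemmas \ref{limit} and \ref{chain} are known, and we include their proofs. The way Section \ref{results} exploits the identities \eqref{flow} and \eqref{koenigs} follows \cite{BCD}, with the Schwarz lemma in place of the Julia-Wolff-Carath\'eodory and Lehto-Virtanen theorems. Our contribution is the direct proof of Proposition \ref{key}.

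\section{Preliminaries}

The facts in this section are classical; see, {\sl e.g.}, \cite{A} and \cite{P}.

\subsection{Holomorphic maps of the disc}\label{maps}
A {\sl Stolz angle} at $x\in\de\D$ is a set $S(x,R):=\{z\in\D:|z-x|<R(1-|z|)\}$ with $R>1$, and $\angle\lim_{z\to x}$ is the limit within every Stolz angle at $x$. {\sl Lindel\"of's theorem} says that if a bounded holomorphic function in $\D$ has a radial limit at $x$, then this is also its non-tangential limit at $x$.

If $f:\D\to\D$ is holomorphic, the Schwarz lemma gives
\begin{equation}\label{schwarz}
1-|f(z)|\geq c\,(1-|z|),\qquad c:=\frac{1-|f(0)|}{1+|f(0)|}>0.
\end{equation}
If $f:\D\to\C$ is univalent, then $f^{-1}$ is continuous on the open set $f(\D)$, and therefore
\begin{equation}\label{cluster}
\text{$f(rx)$ has no cluster point in $f(\D)$ as $r\to1$.}
\end{equation}

\subsection{Semigroups and their generators}\label{semig}
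A {\sl semigroup} in $\D$ is a family $(\phi_t)_{t\geq0}$ of holomorphic self-maps of $\D$ such that $\phi_0$ is the identity, $\phi_{t+s}=\phi_t\circ\phi_s$, and $(t,z)\mapsto\phi_t(z)$ is continuous. By \cite{BP}, there is a holomorphic function $G$, the {\sl (infinitesimal) generator}, with $\de\phi_t(z)/\de t=G(\phi_t(z))$, and it has the form
\begin{equation}\label{BP}
G(z)=(\tau-z)(1-\overline\tau z)p(z),
\end{equation}
where $\tau\in\oD$ and $p$ is holomorphic in $\D$ with $\Re p\geq0$. By uniqueness for the differential equation, every $\phi_t$ is univalent and fixes the zeros of $G$. The $s$-derivative of $\phi_t\circ\phi_s=\phi_{t+s}$ at $s=0$ is
\begin{equation}\label{flow}
\phi_t'(z)G(z)=G(\phi_t(z)).
\end{equation}

Suppose $G\not\equiv0$. Then $\tau$ is unique and is called the {\sl Denjoy-Wolff point}. The {\sl K\"onigs function} is the unique univalent map $h:\D\to\C$ with the following properties (see \cite[Theorems 1.4.22 and 1.4.23]{A}). If $\tau\in\D$, then $h(\tau)=0$, $h'(\tau)=1$ and $h\circ\phi_t=e^{\lambda t}h$, where $\lambda:=G'(\tau)\neq0$. If $\tau\in\de\D$, then $h(0)=0$ and $h\circ\phi_t=h+t$. Differentiating at $t=0$,
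\begin{equation}\label{koenigs}
h'G=\lambda h\quad\text{if }\tau\in\D,\qquad h'G=1\quad\text{if }\tau\in\de\D.
\end{equation}

\section{Regular poles and $\beta$-points}

From now on we fix a semigroup $(\phi_t)$ with generator $G$ and a point $x\in\de\D$. The letter $r$ denotes a number in $(0,1)$.

\subsection{The flow near a regular pole}
We begin with a standard fact ({\sl cf.} \cite[Lemma 4.0]{CP} and \cite[Lemma 3.3]{BCD}). The sign of the limit will be essential.

\begin{lemma}\label{limit}
The limit $A:=\angle\lim_{z\to x}(z-x)G(z)$ exists in $\C$, and $\overline x^2A\geq0$. In particular, $x$ is a regular pole of $G$ if and only if $A\neq0$.
\end{lemma}

\begin{proof}
By Herglotz' formula there is a finite positive measure $\mu$ on $\de\D$ such that the function $p$ in \eqref{BP} satisfies
\[
p(z)=i\,\Im p(0)+\int_{\de\D}\frac{\zeta+z}{\zeta-z}\,d\mu(\zeta).
\]
For $z\in S(x,R)$ the integrand times $z-x$ has modulus at most $2R$. As $z\to x$, this product tends to $-2x$ if $\zeta=x$ and to $0$ otherwise. By dominated convergence, $\angle\lim_{z\to x}(z-x)p(z)=-2x\mu(\{x\})$. Since $(\tau-x)(1-\overline\tau x)=-x|x-\tau|^2$, we get $A=2x^2|x-\tau|^2\mu(\{x\})$.
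\end{proof}

The next result is the main step.

\begin{proposition}\label{key}
Suppose $A\neq0$ and let $t>0$. Then there is a compact set $K\subset\D$ which contains $\phi_t(rx)$ for all $r$ close to $1$.
\end{proposition}

\begin{proof}
Passing to the semigroup $\overline x\phi_s(xz)$, with generator $\overline xG(xz)$, replaces $x$ by $1$ and $A$ by $\overline x^2A$. So we may assume $x=1$ and $A>0$. For $0<\delta\leq1/2$ consider the open triangle with vertex $1$ and its base,
\[
T:=\{z:|\Im z|<1-\Re z<\delta\},\qquad B:=\{1-\delta+iy:|y|\leq\delta\}.
\]
Both lie in the Stolz angle $S(1,3)$. By Lemma \ref{limit} we can choose $\delta$ so that $\delta^2<At$ and $2\Re[(z-1)G(z)]\geq A$ on $T$. The function
\[
u(z):=\Re(1-z)^2=(1-\Re z)^2-(\Im z)^2
\]
satisfies $0<u<\delta^2$ on $T$ and vanishes on $\de T\setminus B$.

Let $z\in T$. As long as $\phi_s(z)\in T$,
\[
\frac{d}{ds}\,u(\phi_s(z))=2\Re\big[(\phi_s(z)-1)\,G(\phi_s(z))\big]\geq A.
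\]
Since $At>\delta^2$, the trajectory reaches $\de T$ at a first time $s_0\leq t$. There $u(\phi_{s_0}(z))>u(z)>0$, so $\phi_{s_0}(z)\in B$. Hence $\phi_t(z)=\phi_{t-s_0}(\phi_{s_0}(z))$ belongs to
\[
K:=\{\phi_s(b):0\leq s\leq t,\ b\in B\},
\]
which is a compact subset of $\D$. As $(1-\delta,1)\subset T$, we are done.
\end{proof}

\subsection{Conditions on the derivative}
For a holomorphic map $f:\D\to\C$ consider the following conditions:
\begin{itemize}
\item[(i)] $L:=\angle\lim_{z\to x}f'(z)/(z-x)$ exists in $\C$,
\item[(ii)] $x$ is a $\beta$-point of $f$,
\item[(iii)] $\angle\lim_{z\to x}f'(z)=0$ and $\angle\lim_{z\to x}f''(z)$ exists in $\C$,
\item[(iv)] $\lim_{r\to1}f'(rx)=0$ and $\limsup_{r\to1}|f''(rx)|<+\infty$,
\item[(v)] $\limsup_{r\to1}|f'(rx)|/(1-r)<+\infty$.
\end{itemize}

\begin{lemma}\label{chain}
Condition {\rm(i)} implies all the others, with $\angle\lim_{z\to x}f''(z)=L$. Each of the conditions implies {\rm(v)}.
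\end{lemma}

\begin{proof}
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(v) and (iii)$\Rightarrow$(iv) are obvious, and (iv)$\Rightarrow$(v) follows by integrating $f''$ from $rx$ to $x$. Assume (i), so that $g(z):=f'(z)-L(z-x)$ is $o(1-|z|)$ as $z\to x$ in any Stolz angle. For $z\in S(x,R)$, the closed disc with center $z$ and radius $(1-|z|)/2$ lies in $S(x,2R+1)$. Cauchy's estimate on this disc gives $f''(z)-L=g'(z)\to0$, and (iii) follows.
\end{proof}

\section{The main results}\label{results}

We first treat the maps $\phi_t$. Here $G\equiv0$ is allowed, and $A$ is the limit in Lemma~\ref{limit}.

\begin{theorem}\label{main}
For each $t>0$ the following are equivalent:
\begin{enumerate}
\item $x$ is a regular pole of $G$,
\item $\limsup_{r\to1}(1-r)|G(rx)|>0$,
\item $\phi_t$ satisfies one, or equivalently all, of the conditions {\rm(i)--(v)}.
\end{enumerate}
In this case $\sigma_t:=\angle\lim_{z\to x}\phi_t(z)$ exists and belongs to $\D$, and
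\[
\angle\lim_{z\to x}\phi_t''(z)=\angle\lim_{z\to x}\frac{\phi_t'(z)}{z-x}=\frac{G(\sigma_t)}{A}\neq0.
\]
\end{theorem}

\begin{proof}
By Lemma \ref{limit}, both (1) and (2) say that $A\neq0$. By Lemma \ref{chain}, it remains to show that $A\neq0$ implies (i) for $\phi_t$, and that (v) implies $A\neq0$.

Assume $A\neq0$. Then $G(rx)\to\infty$ as $r\to1$, while $G(\phi_t(rx))$ stays bounded by Proposition \ref{key}. Thus $\phi_t'(rx)\to0$ by \eqref{flow}, and so $\phi_t(rx)$ converges to a point $\sigma_t\in K\subset\D$. By Lindel\"of's theorem the limit is non-tangential, and \eqref{flow} gives
\[
\angle\lim_{z\to x}\frac{\phi_t'(z)}{z-x}=\angle\lim_{z\to x}\frac{G(\phi_t(z))}{(z-x)G(z)}=\frac{G(\sigma_t)}{A}.
\]

Conversely, assume $|\phi_t'(rx)|\leq M(1-r)$ for $r$ close to $1$. Then $\phi_t(rx)$ has a limit $\sigma_t$, and $|\sigma_t-\phi_t(rx)|\leq M(1-r)^2$ for such $r$. By \eqref{schwarz} this rules out $|\sigma_t|=1$, so $\sigma_t\in\D$. By \eqref{cluster}, $\sigma_t$ is not a fixed point of $\phi_t$, hence $G(\sigma_t)\neq0$. Finally, by \eqref{flow},
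\[
M|A|=\lim_{r\to1}M(1-r)|G(rx)|\geq\lim_{r\to1}|G(\phi_t(rx))|=|G(\sigma_t)|>0.\qedhere
\]
\end{proof}

We now turn to the K\"onigs function.

\begin{theorem}\label{main2}
If $G\not\equiv0$, the following are equivalent:
\begin{enumerate}
\item $x$ is a regular pole of $G$,
\item $h$ satisfies one, or equivalently all, of the conditions {\rm(i)--(v)},
\item $\liminf_{r\to1}|h'(rx)|/(1-r)<+\infty$.
\end{enumerate}
In this case $h(x):=\angle\lim_{z\to x}h(z)$ exists in $\C$, and
\[
\angle\lim_{z\to x}h''(z)=\angle\lim_{z\to x}\frac{h'(z)}{z-x}=
\begin{cases}
G'(\tau)h(x)/A\neq0&\text{if }\tau\in\D,\\
1/A&\text{if }\tau\in\de\D.
\end{cases}
\]
\end{theorem}

\begin{proof}
First, there is $\varepsilon>0$ such that
\begin{equation}\label{below}
|h'(rx)G(rx)|\geq\varepsilon\quad\text{for $r$ close to $1$}.
\end{equation}
Indeed, this is immediate from \eqref{koenigs} if $\tau\in\de\D$. If $\tau\in\D$, it follows from \eqref{koenigs} and \eqref{cluster}, because $0\in h(\D)$.

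Assume (1). We have $h=e^{-\lambda}h\circ\phi_1$ or $h=h\circ\phi_1-1$, and $\sigma_1\in\D$ by Theorem \ref{main}. So $h(x)$ exists in $\C$. Dividing \eqref{koenigs} by $(z-x)G(z)$, we obtain (i) for $h$ with the stated limit, which is not zero by \eqref{below}. Lemma \ref{chain} gives (ii)--(v) and the limit of $h''$.

By the same lemma, any one of (i)--(v) implies (3). If (3) holds, then \eqref{below} gives
\[
|A|=\lim_{r\to1}(1-r)|G(rx)|\geq\varepsilon\limsup_{r\to1}\frac{1-r}{|h'(rx)|}>0,
\]
which is (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro}]
Take condition (ii) in Theorems \ref{main} and \ref{main2}. Since being a regular pole does not involve $t$, this condition holds for one $\phi_t$ with $t>0$ exactly when it holds for all of them.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} M. Abate, {\sl Iteration theory of holomorphic maps on taut manifolds}. Mediterranean Press, Rende, 1989.

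\bibitem{BP} E. Berkson, H. Porta, {\sl Semigroups of analytic functions and composition operators}. Michigan Math. J. 25 (1978), 101--115.

\bibitem{BCD} F. Bracci, M. D. Contreras, S. D\'iaz-Madrigal, {\sl Regular poles and $\beta$-numbers in the theory of holomorphic semigroups}. Constr. Approx. 37 (2013), 357--381. Results are numbered as in arXiv:1201.4705.

\bibitem{book} F. Bracci, M. D. Contreras, S. D\'iaz-Madrigal, {\sl Continuous semigroups of holomorphic self-maps of the unit disc}. Springer, Cham, 2020.

\bibitem{BG} F. Bracci, P. Gumenyuk, {\sl Contact points and fractional singularities for semigroups of holomorphic self-maps of the unit disc}. J. Anal. Math. 130 (2016), 185--217; arXiv:1309.2813.

\bibitem{CM} L. Carleson, N. G. Makarov, {\sl Some results connected with Brennan's conjecture}. Ark. Mat. 32 (1994), 33--62.

\bibitem{CP} C. C. Cowen, Ch. Pommerenke, {\sl Inequalities for the angular derivative of an analytic function in the unit disk}. J. London Math. Soc. (2) 26 (1982), 271--289.

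\bibitem{K} H. K. Khalil, {\sl Nonlinear systems}, 3rd ed. Prentice Hall, Upper Saddle River, NJ, 2002.

\bibitem{P} Ch. Pommerenke, {\sl Univalent functions}. Vandenhoeck \& Ruprecht, G\"ottingen, 1975.

\end{thebibliography}
\end{document}
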